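\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Multipliers of general Calder\'on--Lozanovskii spaces]{Pointwise multipliers of general Calder\'on--Lozanovskii spaces and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the pointwise multipliers between two Calder\'on--Lozanovskii spaces built on an arbitrary couple $(X,Y)$ of Banach ideal spaces with the Fatou property. The generating functions may depend on the point of the measure space. The multipliers form a Calder\'on--Lozanovskii space of the triple $(L^\infty,M(Y,X),M(X,Y))$, whose generating function is explicit. Musielak--Orlicz spaces correspond to the couple $(L^1,L^\infty)$. For them we also obtain a necessary and sufficient condition for factorization and, over non-atomic measures, the exact multiplier norm.
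\end{abstract}

\maketitle

\section{Introduction}

A measurable function $f$ is a pointwise multiplier from a function space $E$ to a function space $F$ if $fE\subset F$. Such functions form the space $M(E,F)$, which is the K\"othe dual of $E$ when $F=L^1$. The problem of computing $M(E,F)$ for Orlicz spaces goes back to Ando \cite{An60} and O'Neil \cite{ON65}, and partial solutions were given in \cite{MP89,MN10}. The full answer is
\begin{equation}\label{old}
M(L^{\varphi_1},L^{\varphi})=L^{\varphi\ominus\varphi_1},\qquad (\varphi\ominus\varphi_1)(u)=\sup_s\{\varphi(su)-\varphi_1(s)\},
\end{equation}
with a suitable range of $s$. It is due to Djakov and Ramanujan \cite{DR00} for sequence spaces and to Le\'snik and Tomaszewski \cite{LT17} for function spaces.

Formula \eqref{old} has since been extended in two directions. Le\'snik and Tomaszewski \cite{LT21} proved it for Musielak--Orlicz spaces, where the Young functions depend on the point. Kiwerski and Tomaszewski \cite{KT24} kept the Young functions fixed and replaced the underlying space $L^1$ by a rearrangement invariant space, confirming a conjecture of Kolwicz, Le\'snik and Maligranda \cite{KLM13}. All these results concern Calder\'on--Lozanovskii spaces $\rho(X,Y)$ in which $Y=L^\infty$ and $X$ is rearrangement invariant or an $L^1$-space.

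Here we remove the restrictions on both $X$ and $Y$. For any two Banach ideal spaces with the Fatou property, and for generating functions $\rho,\rho_1$ that may depend on the point and need not be concave, we prove that
\begin{equation}\label{new}
M\big(\rho_1(X,Y),\rho(X,Y)\big)=(\rho\ominus\rho_1)\big(L^\infty,M(Y,X),M(X,Y)\big),
\end{equation}
where
\[
(\rho\ominus\rho_1)(c,a,b)=\inf_{u,v>0}\frac{\rho(cu+av,\,cv+bu)}{\rho_1(u,v)}.
\]
The constants of equivalence are absolute. Thus two multiplier spaces, $M(X,Y)$ and $M(Y,X)$, determine all multipliers within the scale of the couple. The formula is false in general without the Fatou property, and so is its analogue for triples.

The proofs in \cite{DR00,LT17,LT21} cut a test function into pieces of small norm and add the pieces one at a time. We use this idea of Djakov and Ramanujan to get better constants when $Y=L^\infty$. For a general couple we rely instead on a splitting principle, which we have not found in the literature: if the inclusion $X\cap Y\subset X+Y$ has small norm, then the measure space splits into a part where $X\subset Y$ and a part where $Y\subset X$.

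Section 2 fixes the notation. In Section 3 we define the conjugate functions, prove the splitting principle and deduce a criterion for the inclusion $\rho_1(X,Y)\subset\rho(X,Y)$. Section 4 contains the proof of \eqref{new} and its refinements for $Y=L^\infty$. Section 5 deals with factorization. In \cite{LT21} the condition $\varphi_1^{-1}(\varphi\ominus\varphi_1)^{-1}\approx\varphi^{-1}$ was shown to be sufficient, but not necessary, for factorization of Musielak--Orlicz spaces. We find a condition that is both, again with an arbitrary $X$ in place of $L^1$.

\section{Notation and preliminaries}

Let $(\Omega,\Sigma,\mu)$ be a $\sigma$-finite measure space and $L^0$ the space of a.e.\ finite measurable real functions on it. Relations between functions are understood a.e. A \emph{Banach ideal space} is a Banach space $X\subset L^0$ such that $|z|\le|x|$ and $x\in X$ imply $z\in X$ and $\norm z_X\le\norm x_X$. It has the \emph{Fatou property} if $0\le x_n\uparrow x$ and $\sup_n\norm{x_n}_X<\infty$ imply $x\in X$ and $\norm x_X=\sup_n\norm{x_n}_X$.

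\emph{Unless stated otherwise, $X$ and $Y$ are Banach ideal spaces with the Fatou property, each containing a strictly positive function.}

We give $X\cap Y$ the maximum of the two norms, and put
\[
\norm f_{M(E,F)}=\sup_{\norm z_E\le1}\norm{fz}_F,\qquad
\norm h_{E\odot F}=\inf\{\norm x_E\norm y_F:h=xy\}.
\]
The \emph{product} $E\odot F$ consists of all functions $xy$ with $x\in E$ and $y\in F$. The space $M(X,Y)$ inherits the Fatou property from $Y$, but it may be trivial. We have $M(L^\infty,X)=X$ and $M(X,X)=L^\infty$ isometrically \cite{MP89}, and hence
\begin{equation}\label{ab}
\norm{ab}_\infty\le\norm a_{M(Y,X)}\norm b_{M(X,Y)}.
\end{equation}
Two classical results on the K\"othe dual $X'=M(X,L^1)$ will be needed.
\begin{itemize}
\item (Lorentz--Luxemburg, see \cite[Chapter 15]{Za67}.) The space $X'$ contains a strictly positive function, and $X''=X$ isometrically.
\item (Lozanovskii \cite[Theorem 6]{Lo69}, see also \cite{Gi81}.) Every $0\le h\in L^1$ can be written as $h=xx'$ with $x,x'\ge0$, $\norm x_X\le1$ and $\norm{x'}_{X'}\le\norm h_1$.
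\end{itemize}

Let $\mathcal U$ be the class of functions $\rho:\Omega\times(0,\infty)^2\to[0,\infty)$ such that $\rho(t,u,v)$ is measurable in $t$, non-decreasing in $u$ and in $v$, and positively homogeneous of degree one in $(u,v)$. We usually suppress the variable $t$. Clearly
\begin{equation}\label{hom}
\rho(u',v')\le\max\{u'/u,\,v'/v\}\,\rho(u,v),
\end{equation}
so $\rho$ is continuous in $(u,v)$. We call $\rho$ \emph{non-degenerate} if $\rho(\cdot,1,1)>0$ a.e. The \emph{Calder\'on--Lozanovskii space} $\rho(X,Y)$ consists of all $z\in L^0$ for which
\[
\norm z_\rho=\inf\big\{\max\{\norm x_X,\norm y_Y\}:\ 0<x\in X,\ 0<y\in Y,\ |z|\le\rho(x,y)\big\}
\]
is finite. Here $x>0$ means $x(t)>0$ a.e. This is a quasi-norm, and a norm if $\rho$ is concave. For concave $\rho$ independent of $t$ we get the classical construction (see \cite{Ma89}).

\begin{fact}\label{cont}
If $\rho_1(X,Y)\subset\rho(X,Y)$, then the inclusion is bounded.
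\end{fact}
\begin{proof}
Otherwise there are $|z_n|\le\rho_1(x_n,y_n)$ with $\norm{x_n}_X,\norm{y_n}_Y\le2^{-n}$ and $\norm{z_n}_\rho\to\infty$. But all $|z_n|$ are dominated by $\rho_1(\sum x_n,\sum y_n)$, which belongs to $\rho(X,Y)$.
\end{proof}

A \emph{Musielak--Orlicz function} is a map $\varphi:\Omega\times[0,\infty)\to[0,\infty]$, measurable in $t$, such that each $\varphi(t,\cdot)$ is convex, left-continuous, not identically zero, and vanishes at $0$. It is \emph{non-degenerate} if a.e.\ $\varphi(t,\cdot)$ is finite at some positive argument. The inverse $\varphi^{-1}(u)=\sup\{s:\varphi(s)\le u\}$ is finite, concave and non-decreasing, and $s\le\varphi^{-1}(u)$ if and only if $\varphi(s)\le u$. Put
\[
\rho_\varphi(u,v)=v\varphi^{-1}(u/v),\qquad X_\varphi=\rho_\varphi(X,L^\infty).
\]
The norm of $X_\varphi$ is $\norm z_\varphi=\inf\{\lambda>0:\norm{\varphi(|z|/\lambda)}_X\le1\}$, so $(L^1)_\varphi$ is the Musielak--Orlicz space $L^\varphi$. By convexity and the Fatou property,
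\begin{equation}\label{nm}
\norm z_\varphi\le\theta\le1\ \Longrightarrow\ \norm{\varphi(|z|)}_X\le\theta.
\end{equation}

Finally, let $m=m_X:\Omega\to(0,\infty]$ be the essential supremum of the unit ball of $X$. It is the pointwise supremum of some sequence $(e_n)$ of non-negative elements of that ball. Note that
\begin{equation}\label{env}
\norm x_X<1\ \Longrightarrow\ |x|<m.
\end{equation}
For $X=L^1$ we have $m=\infty$ on the non-atomic part of $\Omega$, and $m=1/\mu(A)$ on an atom $A$. For a rearrangement invariant space on $[0,1]$, $[0,\infty)$ or $\mathbb N$ the function $m$ is constant.

\section{Auxiliary results}

We begin with the conjugate functions. Let $\rho,\rho_1\in\mathcal U$ with $\rho_1$ non-degenerate. For $c>0$ and $a,b\ge0$ put
\[
(\rho\ominus\rho_1)(t,c,a,b)=\inf_{u,v>0}\frac{\rho(t,cu+av,\,cv+bu)}{\rho_1(t,u,v)}.
\]
This is modelled on Lozanovskii's dual function $\inf_{u,v}(cu+av)/\rho_1(u,v)$. Rational $u,v$ suffice, so $\rho\ominus\rho_1$ is measurable in $t$. It is non-decreasing and positively homogeneous in $(c,a,b)$. The space on the right of \eqref{new} consists of all $f\in L^0$ for which
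\[
\norm f_\ominus=\inf\max\{\norm c_\infty,\norm a_{M(Y,X)},\norm b_{M(X,Y)}\}
\]
is finite. The infimum runs over functions $c>0$ and $a,b\ge0$ with $|f|\le(\rho\ominus\rho_1)(c,a,b)$.

For numbers $a,b\ge0$ with $ab\le1$ consider the interval
\[
J(a,b)=\{r>0:\ a\le r,\ br\le1\}.
\]

\begin{fact}\label{window}
Fix $t$ and let $\rho,\rho_1\in\mathcal U$. If $\rho_1(r,1)\le C\rho(r,1)$ for all $r\in J(a,b)$, then
\begin{equation}\label{mat}
\rho_1(u,v)\le C\rho(u+av,v+bu)\quad\text{for all }u,v>0.
\end{equation}
Conversely, \eqref{mat} implies $\rho_1(r,1)\le2C\rho(r,1)$ for $r\in J(a,b)$.
\end{fact}
\begin{proof}
Put $u'=\max\{u,av\}$ and $v'=\max\{v,bu\}$. Since $ab\le1$, we have $u'/v'\in J(a,b)$. Hence
\[
\rho_1(u,v)\le\rho_1(u',v')\le C\rho(u',v')\le C\rho(u+av,v+bu).
\]
For the converse, $\rho(r+a,1+br)\le\rho(2r,2)$ when $r\in J(a,b)$.
\end{proof}

Thus, up to a factor $2$, $(\rho\ominus\rho_1)(1,a,b)$ is the infimum of $\rho(r,1)/\rho_1(r,1)$ over $J(a,b)$.

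For Musielak--Orlicz functions $\varphi,\varphi_1$, with $\varphi_1$ non-degenerate, we define
\[
(\varphi\ominus_X\varphi_1)(t,u)=\sup\{\varphi(t,su)-\varphi_1(t,s):\ s\ge0,\ \varphi_1(t,s)<m_X(t)\}.
\]
The numbers $s$ occurring here will be called \emph{admissible}. They form an interval containing $0$ and some positive number. By left-continuity of $\varphi$ and monotonicity of $\varphi_1$, rational $s$ suffice. It follows that $\varphi\ominus_X\varphi_1$ is a Musielak--Orlicz function.

For $X=L^1$ and non-atomic $\mu$ this is the function $\varphi\ominus\varphi_1$ of \cite{LT21}. At atoms our cut-off differs from the one in the first arXiv version of that paper. The bound $s\le1/\varphi^{-1}(t,1/\mu(\{t\}))$ given there seems to be a misprint: for atoms of mass $2^{-n}$ it would make $(2^n)$ a multiplier from $L^2$ to $L^1$.

We turn to the splitting principle. In the next three statements we assume that
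\begin{equation}\label{gap}
\int|zw|\,d\mu\le\frac1{40}\norm z_{X\cap Y}\norm w_{X'\cap Y'}\quad\text{for all }z\in X\cap Y,\ w\in X'\cap Y'.
\end{equation}
For $h\ge0$ write
\[
\alpha(h)=\norm h_{X\odot Y'},\qquad\beta(h)=\norm h_{Y\odot X'},
\]
with the value $\infty$ outside the respective spaces. Both functionals are monotone and positively homogeneous. Let $h_i=x_iw_i$ with $x_i,w_i\ge0$ and $\norm{x_i}_X=\norm{w_i}_{Y'}$. Then $h_1+h_2\le(x_1+x_2)(w_1+w_2)$, which shows that
\begin{equation}\label{quasi}
\alpha(h_1+h_2)\le2\big(\alpha(h_1)+\alpha(h_2)\big).
\end{equation}
The same holds for $\beta$. We first split a single function.

\begin{lemma}\label{one}
Assume \eqref{gap}. For each $0\le h\in L^1$ there is a partition $\supp h=A\cup B$ such that
\[
\alpha(h\chi_A)\le\norm h_1,\qquad\int_Bh\,d\mu\le\frac{\alpha(h)+\norm h_1}{20},
\]
\[
\beta(h\chi_B)\le\norm h_1,\qquad\int_Ah\,d\mu\le\frac{\beta(h)+\norm h_1}{20}.
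\]
\end{lemma}
\begin{proof}
By Lozanovskii's theorem $h=xx'=yy'$, with non-negative factors satisfying $\norm x_X,\norm y_Y\le1$ and $\norm{x'}_{X'},\norm{y'}_{Y'}\le\norm h_1$. All four factors are positive on $\supp h$. Let
\[
A=\{h>0,\ y\le x\},\qquad B=\{h>0,\ x<y\}.
\]
Then $h\le xy'$ on $A$ and $h\le yx'$ on $B$, which gives the two estimates on the left.

Now let $h=x_1w_1$ with $x_1,w_1\ge0$, $\norm{x_1}_X=1$ and $w_1\in Y'$. On $B$ put
\[
z=\min\{\max\{x,x_1\},y\},\qquad w=h/z,
\]
and let $z=w=0$ elsewhere. We have $z\le x+x_1$ and $z\le y$, so $\norm z_{X\cap Y}\le2$. On $B$ we also have $z\ge x$ and $z\ge\min\{x_1,y\}$. Hence $w\le x'$ and $w\le w_1+y'$, so $\norm w_{X'\cap Y'}\le\norm{w_1}_{Y'}+\norm h_1$. By \eqref{gap},
\[
\int_Bh\,d\mu=\int zw\,d\mu\le\frac{\norm{w_1}_{Y'}+\norm h_1}{20}.
\]
It remains to take the infimum over the factorizations $h=x_1w_1$. The estimate on $A$ follows by exchanging $X$ and $Y$.
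\end{proof}

The functionals $\alpha$ and $\beta$ need not be subadditive, so we pass to
\[
\alpha_n(h)=\inf\Big\{\sum_{i=1}^n\alpha(h_i):\ h=\sum_{i=1}^nh_i,\ h_i\ge0\Big\},
\]
and define $\beta_n$ in the same way. These functionals are monotone in $h$ and non-increasing in $n$. By \eqref{quasi}, $\alpha_n\le2\alpha_{2n}$ and $\beta_n\le2\beta_{2n}$. The point of the next lemma is that the factor $2$ lost in doubling $n$ can always be recovered.

\begin{lemma}\label{many}
Assume \eqref{gap}. For $n=1,2,4,8,\dots$ and all $0\le h\in L^1$,
\begin{equation}\label{ind}
\norm h_1\le\tfrac14\max\{\alpha_n(h),\beta_n(h)\}.
\end{equation}
\end{lemma}
\begin{proof}
Adding the two integral estimates of Lemma \ref{one} gives $18\norm h_1\le\alpha(h)+\beta(h)$, which settles the case $n=1$. Suppose that \eqref{ind} holds for $n$. Then
\begin{equation}\label{weak}
\norm k_1\le\tfrac12\max\{\alpha_{2n}(k),\beta_{2n}(k)\}\quad\text{for all }0\le k\in L^1.
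\end{equation}
Fix $0\le h\in L^1$, put $\sigma=\norm h_1$, and let $N>\max\{\alpha_{2n}(h),\beta_{2n}(h)\}$. Write $h=\sum_{i=1}^{2n}h_i$ with $h_i\ge0$ and $\sum\alpha(h_i)<N$. Let $A_i,B_i$ be the sets given by Lemma \ref{one} for $h_i$, and put $g=\sum h_i\chi_{A_i}$. Then $0\le g\le h$ and
\[
\alpha_{2n}(g)\le\sum_i\norm{h_i}_1=\sigma,\qquad
\norm{h-g}_1=\sum_i\int_{B_i}h_i\,d\mu\le\frac{N+\sigma}{20}.
\]
In the same way, a decomposition of $h$ adapted to $\beta_{2n}$ gives $0\le\tilde g\le h$ with
\[
\beta_{2n}(\tilde g)\le\sigma,\qquad\norm{h-\tilde g}_1\le\frac{N+\sigma}{20}.
\]
For $k=\min\{g,\tilde g\}$, inequality \eqref{weak} yields $\norm k_1\le\sigma/2$. Since $h\le k+(h-g)+(h-\tilde g)$, we obtain
\[
\sigma\le\frac\sigma2+\frac{N+\sigma}{10},
\]
that is, $\sigma\le N/4$. This proves \eqref{ind} for $2n$.
\end{proof}

\begin{proposition}\label{split}
Assume \eqref{gap}. There is a measurable partition $\Omega=S_0\cup S_1$ such that
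\[
\norm{\chi_{S_0}}_{M(Y,X)}\le\tfrac12,\qquad\norm{\chi_{S_1}}_{M(X,Y)}\le\tfrac12.
\]
\end{proposition}
\begin{proof}
Let $V=\{h\in L^1:\alpha(|h|)+\beta(|h|)<\infty\}$. This is an order ideal of $L^1$ containing a strictly positive function $h_0$, so it is dense in $L^1$. For $h\in V$ put
\[
P_1(h)=\tfrac14\lim_n\alpha_n(h^+),\qquad P_2(h)=\tfrac14\lim_n\beta_n(h^+).
\]
These functionals are sublinear, since $\alpha_{n+l}(h+k)\le\alpha_n(h)+\alpha_l(k)$ for $h,k\ge0$, and likewise for $\beta$. By Lemma \ref{many}, $\int h\,d\mu\le P_1(h)+P_2(h)$ on $V$.

Apply the Hahn--Banach theorem on $V\times V$ to the sublinear functional $P_1(h)+P_2(k)$ and to the linear functional $(h,h)\mapsto\int h\,d\mu$ on the diagonal. We get linear functionals $\ell_i\le P_i$ on $V$ with $\ell_1(h)+\ell_2(h)=\int h\,d\mu$. They are positive, because $P_i(h)=0$ for $h\le0$. Therefore $|\ell_1(h)|\le\norm h_1$, and there is $g\in L^\infty$ with $0\le g\le1$ such that
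\[
\ell_1(h)=\int gh\,d\mu,\qquad\ell_2(h)=\int(1-g)h\,d\mu.
\]

Let $0\le x\in X$ and $0\le w\in Y'$. Apply $\ell_1\le P_1$ to $\min\{xw,jh_0\}$ and let $j\to\infty$. This gives $\int gxw\,d\mu\le\frac14\norm x_X\norm w_{Y'}$. Since $Y''=Y$, we conclude that $\norm g_{M(X,Y)}\le\frac14$. Symmetrically, $\norm{1-g}_{M(Y,X)}\le\frac14$. Take $S_0=\{g<\frac12\}$ and $S_1=\{g\ge\frac12\}$.
\end{proof}

From now on \eqref{gap} is no longer assumed. The next result extends to arbitrary couples Ishii's criterion for inclusions between Musielak--Orlicz spaces (see \cite[\S8]{Mu83}). By Facts \ref{cont} and \ref{window}, the existence of $a,b$ satisfying \eqref{inc} for some $\lambda$ is in fact equivalent to $\rho_1(X,Y)\subset\rho(X,Y)$.

\begin{proposition}\label{incl}
Let $\rho,\rho_1\in\mathcal U$ and $\lambda>0$, and suppose that $\norm z_\rho\le\lambda\norm z_{\rho_1}$ for all $z\in\rho_1(X,Y)$. Then there are $a,b\ge0$ with $\norm a_{M(Y,X)}\le\frac12$ and $\norm b_{M(X,Y)}\le\frac12$ such that, for a.e.\ $t$,
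\begin{equation}\label{inc}
\rho_1(t,r,1)\le80\lambda\,\rho(t,r,1)\quad\text{for all }r\in J(a(t),b(t)).
\end{equation}
\end{proposition}
\begin{proof}
Replacing $\rho_1$ by $\rho_1/\lambda$, we may assume $\lambda=1$. Call a function $0\le r\in L^0$ \emph{exceptional} if $\rho_1(r,1)>80\rho(r,1)$ a.e.\ on $\supp r$. Let $r^\dagger$ equal $1/r$ on $\supp r$ and $0$ elsewhere. The family of exceptional functions $r$ is closed under restriction to measurable sets and under finite maxima. So is the family of the corresponding functions $r^\dagger$.

\emph{Step 1. If $r$ is exceptional, then $S=\supp r$ has a partition $S_0\cup S_1$ with}
\[
\norm{r\chi_{S_0}}_{M(Y,X)}\le\tfrac12,\qquad\norm{r^\dagger\chi_{S_1}}_{M(X,Y)}\le\tfrac12.
\]
On the measure space $S$ consider the space $\tilde X$ with norm $\norm z_{\tilde X}=\norm{rz}_X$, and the restriction $\tilde Y$ of $Y$. Let $z\ge0$ and $\norm z_{\tilde X\cap\tilde Y}<1$. We can majorize $rz$ and $z$ by strictly positive functions of norm less than $1$ in $X$ and $Y$, respectively. Hence the function $z\rho_1(r,1)$, extended by zero outside $S$, has $\rho_1$-norm less than $1$. It is therefore dominated by some $\rho(x,y)$ with $\norm x_X,\norm y_Y<1$. By \eqref{hom}, on $S$ we have
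\[
z\rho_1(r,1)\le\max\{x/r,y\}\,\rho(r,1)\le\tfrac1{80}(x/r+y)\,\rho_1(r,1).
\]
As $\rho_1(r,1)>0$ on $S$, this gives $z\le(x/r+y)/80$. Consequently
\[
\int_Sz|w|\,d\mu\le\tfrac1{80}\big(\norm w_{\tilde X'}+\norm w_{\tilde Y'}\big).
\]
So the couple $(\tilde X,\tilde Y)$ satisfies \eqref{gap}, and Proposition \ref{split} gives the partition.

\emph{Step 2. If $r$ is exceptional and $\norm r_{M(Y,X)}\le1$, then $\norm r_{M(Y,X)}\le\frac12$.}
Indeed, $\chi_{S_1}=r\cdot r^\dagger\chi_{S_1}$, so $\norm{\chi_{S_1}}_\infty\le\frac12$ by \eqref{ab}. Thus $S_1$ is null and $r=r\chi_{S_0}$.

By the triangle inequality and induction, the maximum of finitely many exceptional functions of $M(Y,X)$-norm at most $\frac12$ again has norm at most $\frac12$. The same argument applies to the functions $r^\dagger$ in $M(X,Y)$.

\emph{Step 3.} Enumerate the positive rationals as $(r_n)$ and put
\[
S^n=\{t:\rho_1(t,r_n,1)>80\rho(t,r_n,1)\}.
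\]
Step 1, applied to $r_n\chi_{S^n}$, gives a partition $S^n=S_0^n\cup S_1^n$. Define
\[
a=\sup_nr_n\chi_{S_0^n},\qquad b=\sup_nr_n^{-1}\chi_{S_1^n}.
\]
By Step 2 and the Fatou property, $\norm a_{M(Y,X)}\le\frac12$ and $\norm b_{M(X,Y)}\le\frac12$. In particular $ab\le\frac14$, so $J(a(t),b(t))$ has non-empty interior for a.e.\ $t$. If $a(t)<r_n$ and $b(t)r_n<1$, then $t\notin S^n$. Thus \eqref{inc} holds at all rational interior points of $J(a(t),b(t))$, and by continuity on the whole interval.
\end{proof}

\section{Pointwise multipliers}

We write $\norm\cdot_M$ for the quasi-norm of the multiplier space under discussion.

\begin{theorem}\label{main}
Let $X,Y$ be Banach ideal spaces with the Fatou property over a $\sigma$-finite measure space, each containing a strictly positive function. Let $\rho,\rho_1\in\mathcal U$ with $\rho_1$ non-degenerate. Then
\[
M\big(\rho_1(X,Y),\rho(X,Y)\big)=(\rho\ominus\rho_1)\big(L^\infty,M(Y,X),M(X,Y)\big)
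\]
and
\[
\tfrac12\norm f_M\le\norm f_\ominus\le80\norm f_M.
\]
Moreover, $f$ belongs to this space if and only if there are $C>0$ and non-negative functions $a$, $b$ in the unit balls of $M(Y,X)$, $M(X,Y)$, respectively, such that
\begin{equation}\label{expl}
|f(t)|\le C\inf_{r\in J(a(t),b(t))}\frac{\rho(t,r,1)}{\rho_1(t,r,1)}\quad\text{for a.e. }t.
\end{equation}
\end{theorem}
\begin{proof}
If $|f|\le(\rho\ominus\rho_1)(c,a,b)$ and $|z|\le\rho_1(x,y)$, then
\[
|fz|\le\rho(cx+ay,\,cy+bx).
\]
Here $cx+ay\in X$ and $cy+bx\in Y$. Estimating their norms and taking infima, we get $\norm{fz}_\rho\le2\norm f_\ominus\norm z_{\rho_1}$.

Conversely, let $f$ be a multiplier. The function $\rho_2(t,u,v)=|f(t)|\rho_1(t,u,v)$ belongs to $\mathcal U$, and $\rho_2(X,Y)\subset\rho(X,Y)$. The norm of this inclusion is $\norm f_M$, and it is finite by Fact \ref{cont}. Let $\lambda>\norm f_M$. Proposition \ref{incl}, applied to $\rho_2$ and $\rho$, gives \eqref{expl} with $C=80\lambda$ and with $a,b$ of norm at most $\frac12$.

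Finally, by \eqref{ab} and Fact \ref{window}, condition \eqref{expl} implies
\[
|f|\le C\,(\rho\ominus\rho_1)(1,a,b)=(\rho\ominus\rho_1)(C,Ca,Cb),
\]
and so $\norm f_\ominus\le C$. This proves all the assertions.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item $M(X\cap Y,X+Y)=L^\infty+M(X,Y)+M(Y,X)$.
\item Let $\theta_1,\theta:\Omega\to[0,1]$ be measurable with $\theta_1<\theta$. Then $f$ is a multiplier from $X^{\theta_1}Y^{1-\theta_1}$ to $X^\theta Y^{1-\theta}$ if and only if $|f/C|^{1/(\theta-\theta_1)}\in M(Y,X)$ for some $C>0$.
\item If $M(X,Y)=M(Y,X)=\{0\}$, then $f$ is a multiplier from $\rho_1(X,Y)$ to $\rho(X,Y)$ if and only if $|f|\rho_1\le C\rho$ for some $C>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\rho_1=\min\{u,v\}$ and $\rho=\max\{u,v\}$ the infimum in \eqref{expl} equals $\max\{1,a,b\}$. For $\rho_1=u^{\theta_1}v^{1-\theta_1}$ and $\rho=u^\theta v^{1-\theta}$ it equals $a^{\theta-\theta_1}$. In the last case $a=b=0$ and $J(0,0)=(0,\infty)$.
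\end{proof}

\begin{example}
The Fatou property cannot be dropped. Take $X=c_0$, $Y=\ell^\infty$, $\rho_1=\sqrt{uv}$ and $\rho=u$. Both spaces $\rho_1(X,Y)$ and $\rho(X,Y)$ equal $c_0$, so the multipliers form $\ell^\infty$. But $(\rho\ominus\rho_1)(c,a,b)=2\sqrt{ca}$ and $M(Y,X)=c_0$, so the right side of \eqref{new} is $c_0$.

Nor does the theorem extend to triples $(X_1,X_2,X_3)$. The analogous statement would be that every multiplier satisfies $|f|\rho_1(u)\le\rho(Au)$ for some matrix $A$ with entries $0\le a_{ij}\in M(X_j,X_i)$. Take $(L^1,L^\infty,L^2)$ on $[0,1]$, $\rho_1=\sqrt{u_1u_2}$ and $\rho=u_3$. Both spaces equal $L^2$, so $f=1$ is a multiplier. Since $M(L^1,L^2)=\{0\}$, we would get $\sqrt{u_1u_2}\le a_{32}u_2+a_{33}u_3$ for all $u$, which is false.
\end{example}

\begin{remark}
Equality \eqref{new} also holds for quasi-Banach $X,Y$ whose convexifications $X^{(s)}=\{z:|z|^s\in X\}$ and $Y^{(s)}$ satisfy our assumptions for some $s\ge1$. It suffices to apply \eqref{expl} to $X^{(s)},Y^{(s)}$ and to the functions $\rho(u^s,v^s)^{1/s}$ and $\rho_1(u^s,v^s)^{1/s}$, which belong to $\mathcal U$. We do not know whether \eqref{new} holds for all quasi-Banach ideal spaces with the Fatou property. We do not claim that the constant $80$ is optimal.
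\end{remark}

For $Y=L^\infty$ the space in Theorem \ref{main} can be written in the familiar form \eqref{old}. We give a direct proof, based on the induction of Djakov and Ramanujan \cite{DR00}, because it yields better constants. The settings of \cite{LT21} and \cite{KT24} are both special cases.

\begin{theorem}\label{mo}
Let $\varphi,\varphi_1$ be Musielak--Orlicz functions, with $\varphi_1$ non-degenerate, and let $\psi=\varphi\ominus_X\varphi_1$. Then $M(X_{\varphi_1},X_\varphi)=X_\psi$ and
\[
\tfrac12\norm f_\psi\le\norm f_M\le2\norm f_\psi.
\]
If $m_X=\infty$ a.e., then $\norm f_\psi\le\norm f_M\le2\norm f_\psi$, and these two constants are optimal.
\end{theorem}
\begin{proof}
We may assume $f\ge0$. Let $\norm f_\psi\le1$ and $\norm x_{\varphi_1}<1$. By \eqref{nm} and \eqref{env}, $|x(t)|$ is admissible for a.e.\ $t$. Hence $\varphi(f|x|)\le\psi(f)+\varphi_1(|x|)$, and convexity gives $\norm{fx}_\varphi\le2$.

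For the converse let $\theta=\frac12$ or, if $m=\infty$ a.e., let $\theta\in(0,1)$ be arbitrary. It suffices to show that $\norm f_M<\theta$ implies $\norm{\psi(f)}_X\le1$.

Enumerate the non-negative rationals as $s_0=0,s_1,s_2,\dots$ and fix $N$. Let $\psi_N(t)$ be the maximum of $\varphi(t,s_kf(t))-\varphi_1(t,s_k)$ over the admissible $s_k$ with $k\le N$. Let $x(t)$ be the first $s_k$ at which it is attained. Then $x$ is measurable, and $g=\varphi_1(x)$ satisfies
\[
g<m,\qquad g\le\varphi(fx),\qquad0\le\psi_N\le\varphi(fx).
\]
By \eqref{nm}, for every measurable set $A$,
\begin{equation}\label{boot}
\norm{g\chi_A}_X\le1\ \Longrightarrow\ \norm{g\chi_A}_X\le\norm{\varphi(fx)\chi_A}_X\le\theta.
\end{equation}

There is a partition $(A_n)$ of $\Omega$ with $\norm{g\chi_{A_n}}_X\le1-\theta$. Indeed, recall that $m=\sup_ne_n$ with $\norm{e_n}_X\le1$. If $m=\infty$, the sets $\{g\le(1-\theta)e_n\}$ cover $\Omega$, and we make them disjoint. If $\theta=\frac12$, we do the same with the sets $\{g\le e_n\}$ and apply \eqref{boot}.

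Put $U_n=A_1\cup\dots\cup A_n$ and $U_0=\emptyset$. If $\norm{g\chi_{U_n}}_X\le\theta$, then $\norm{g\chi_{U_{n+1}}}_X\le1$, and so $\norm{g\chi_{U_{n+1}}}_X\le\theta$ by \eqref{boot}. Induction and the Fatou property give $\norm g_X\le\theta$. Now \eqref{boot} with $A=\Omega$ yields $\norm{\psi_N}_X\le\theta$. Since $\psi_N\uparrow\psi(f)$, we get $\norm{\psi(f)}_X\le\theta$.

For optimality take $X=L^1[0,1]$ and $\varphi(u)=u$. If $\varphi_1(u)=u$, then $\norm f_M=\norm f_\infty=\norm f_\psi$. If $\varphi_1(u)=u^2$, then $\psi(u)=u^2/4$ and $\norm f_M=\norm f_2=2\norm f_\psi$.
\end{proof}

For non-atomic Musielak--Orlicz spaces the norm can be computed exactly. The proof is the usual combination of Lyapunov's convexity theorem with a Lagrange multiplier.

\begin{theorem}
Let $\mu$ be non-atomic and $\varphi_1$ non-degenerate. For $0<\lambda<1$ put $\psi_\lambda=\frac1{1-\lambda}\big(\varphi\ominus_{L^1}(\lambda\varphi_1)\big)$. Then
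\[
\norm f_{M(L^{\varphi_1},L^\varphi)}=\inf_{0<\lambda<1}\norm f_{\psi_\lambda}.
\]
\end{theorem}
\begin{proof}
Let $f\ge0$. Integrating $\varphi(f|x|)\le\lambda\varphi_1(|x|)+(1-\lambda)\psi_\lambda(f)$ gives $\norm f_M\le\norm f_{\psi_\lambda}$. Conversely, let $\norm f_M<\theta<1$. We will find $\lambda$ with $\norm f_{\psi_\lambda}\le1$.

Let $D$ be the set of all pairs
\[
(\xi,\eta)=\Big(\int\varphi_1(x)\,d\mu,\ \int\varphi(fx)\,d\mu\Big),\qquad x\ge0,\ \xi<\infty.
\]
By \eqref{nm}, $\xi\le1$ implies $\eta\le\theta$. Cutting $\Omega$ into finitely many pieces, we see that $\eta$ is always finite. Lyapunov's theorem states that a non-atomic finite measure with values in $\mathbb R^n$ has convex range. Applied to test functions of the form $x\chi_A+\tilde x\chi_{\Omega\setminus A}$, it shows that $D$ is convex.

Separating $D$ from the quadrant $\{\xi<1,\ \eta>\theta\}$, we obtain $p,q\ge0$, not both zero, with $q\eta-p\xi\le q\theta-p$ on $D$. As $(0,0)\in D$, we have $p\le q\theta$, so we may take $q=1$. Then $\lambda=p+\frac{1-\theta}2$ lies in $(0,1)$, and $\eta-\lambda\xi\le1-\lambda$ on $D$.

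Choose $x$ as in the proof of Theorem \ref{mo}, with $\lambda\varphi_1$ in place of $\varphi_1$, and let $\psi_N$ be the corresponding maximum. Testing with $x\chi_A$, we get $\int_A\psi_N\,d\mu\le1-\lambda$ for every set $A$ on which $\varphi_1(x)$ is integrable. Let $A\uparrow\Omega$ and then $N\to\infty$. This gives $\int\psi_\lambda(f)\,d\mu\le1$.
\end{proof}

\section{Pointwise products}

A space $E$ is said to \emph{factorize} $F$ if $E\odot M(E,F)=F$; see \cite{KLM14}. Only the inclusion $F\subset E\odot M(E,F)$ is in question. The problem was solved for Orlicz function spaces in \cite{LT17}, and for spaces $X_\varphi$ with $X$ rearrangement invariant and $\varphi$ independent of $t$ in \cite{KT24}. We solve it for all spaces $X_\varphi$. We have no corresponding criterion for general $Y$.

In this section $\varphi_1$ is non-degenerate, $\psi=\varphi\ominus_X\varphi_1$, and
\[
R(t,u)=\frac{\varphi^{-1}(t,u)}{\varphi_1^{-1}(t,u)},\qquad u>0.
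\]

\begin{lemma}\label{inv}
Fix $t$. For $0<u<m$ put $Q(u)=\inf_{u\le v<m}R(v)$. Then $Q(u)\le\psi^{-1}(u)\le2Q(u)$.
\end{lemma}
\begin{proof}
Let $s$ be admissible and $v=\max\{u,\varphi_1(s)\}$. Then $u\le v<m$ and $sQ(u)\le\varphi_1^{-1}(v)R(v)=\varphi^{-1}(v)$. Hence $\varphi(sQ(u))\le v\le u+\varphi_1(s)$. This shows that $\psi(Q(u))\le u$, which is the first inequality.

If $u\le v<m$, then $s=\varphi_1^{-1}(v)$ is admissible, and so $\varphi(s\psi^{-1}(u))\le u+v\le2v$. Thus $s\psi^{-1}(u)\le\varphi^{-1}(2v)\le2\varphi^{-1}(v)$, that is, $\psi^{-1}(u)\le2R(v)$.
\end{proof}

\begin{theorem}\label{fact}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X_{\varphi_1}$ factorizes $X_\varphi$.
\item[(ii)] There are $C>0$ and $h\ge0$ with $\norm h_X<1$ such that, for a.e.\ $t$,
\[
\varphi^{-1}(t,u)\le C\varphi_1^{-1}(t,u)\,\psi^{-1}(t,u)\quad\text{whenever }h(t)<u<m_X(t).
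\]
\item[(iii)] There are $C>0$ and $h\ge0$ with $\norm h_X<1$ such that, for a.e.\ $t$,
\[
R(t,u)\le CR(t,v)\quad\text{whenever }h(t)<u\le v<m_X(t).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{inv}. By Theorem \ref{mo}, condition (i) says that $X_\varphi\subset X_{\varphi_1}\odot X_\psi$.

Assume (ii) and let $z\in X_\varphi$. Choose a large $\lambda$ and a strictly positive $e\in X$ of small norm, so that $x=h+e+\varphi(|z|/\lambda)$ satisfies $\norm x_X<1$. Then $h<x<m$ by \eqref{env}, and
\[
|z|\le\lambda\varphi^{-1}(x)\le\lambda C\varphi_1^{-1}(x)\,\psi^{-1}(x).
\]
Since $\varphi_1^{-1}(x)\in X_{\varphi_1}$ and $\psi^{-1}(x)\in X_\psi$, we get (i).

Assume (i). The functions
\[
\tau_1(u,v)=\sqrt{v\rho_\varphi(u,v)},\qquad\tau(u,v)=\sqrt{\rho_{\varphi_1}(u,v)\rho_\psi(u,v)}
\]
belong to $\mathcal U$. If $z\in\tau_1(X,L^\infty)$, then $z^2\in X_\varphi$. By (i), $z^2\le\rho_{\varphi_1}(x_1,y_1)\rho_\psi(x_2,y_2)$ for some strictly positive $x_i\in X$ and $y_i\in L^\infty$. Hence $|z|\le\tau(x_1+x_2,y_1+y_2)$, and so $\tau_1(X,L^\infty)\subset\tau(X,L^\infty)$.

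Fact \ref{cont} and Proposition \ref{incl} now give $K>0$ and $a,b\ge0$, with $\norm a_X\le\frac12$ and $\norm b_{M(X,L^\infty)}\le\frac12$, such that $\tau_1(u,1)\le K\tau(u,1)$ for $u\in J(a,b)$. Since $be_n\le\frac12$ for all $n$, the interval $J(a(t),b(t))$ contains $(a(t),m(t))$. Squaring gives (ii) with $h=a$ and $C=K^2$.
\end{proof}

For Musielak--Orlicz spaces over a non-atomic measure, factorization therefore means that $\varphi^{-1}/\varphi_1^{-1}$ is uniformly almost increasing above an integrable threshold. We close with two examples. The first contains the counterexample of \cite{LT21}, where $k(t)=t$ on $[0,1/2)$.

\begin{example}
Let $\mu$ be non-atomic, $0\le k\in L^0$, $\varphi_1(t,u)=u$ and $\varphi(t,u)=\max\{u-k(t),0\}$. Then $R(t,u)=1+k(t)/u$, so (iii) holds precisely when $k\le(C-1)h$. Hence $L^{\varphi_1}$ factorizes $L^\varphi$ if and only if $k\in L^1$. The choice $h=0$ is possible only for $k=0$.
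\end{example}

\begin{example}
Let $X=\ell^1$, $\varphi_1(n,u)=u^{p_n}$ and $\varphi(n,u)=u^{q_n}$, where $1\le p_n,q_n<\infty$. Here $m=1$ and $R(n,u)=u^{-d_n}$ with $d_n=1/p_n-1/q_n$. For $C\ge1$, condition (iii) is automatic when $d_n\le0$, and it reads $h_n\ge C^{-1/d_n}$ when $d_n>0$. Since $d_n\le1$, a finite sum of these lower bounds can be made less than $1$ by increasing $C$. So the Nakano space $\ell^{(p_n)}$ factorizes $\ell^{(q_n)}$ if and only if
\[
\sum_{n:\,p_n<q_n}c^{\,p_nq_n/(q_n-p_n)}<\infty\quad\text{for some }0<c<1.
\]
\end{example}

\begin{thebibliography}{KLM14}
\bibitem[An60]{An60} T. Ando, \emph{On products of Orlicz spaces}, Math. Ann. 140 (1960), 174--186.
\bibitem[DR00]{DR00} P. B. Djakov and M. S. Ramanujan, \emph{Multipliers between Orlicz sequence spaces}, Turkish J. Math. 24 (2000), 313--319.
\bibitem[Gi81]{Gi81} T. A. Gillespie, \emph{Factorization in Banach function spaces}, Indag. Math. 43 (1981), 287--300.
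\bibitem[KT24]{KT24} T. Kiwerski and J. Tomaszewski, \emph{A few last words on pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, arXiv:2410.01420.
\bibitem[KLM13]{KLM13} P. Kolwicz, K. Le\'snik and L. Maligranda, \emph{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, Math. Nachr. 286 (2013), 876--907.
\bibitem[KLM14]{KLM14} P. Kolwicz, K. Le\'snik and L. Maligranda, \emph{Pointwise products of some Banach function spaces and factorization}, J. Funct. Anal. 266 (2014), 616--659.
\bibitem[LT17]{LT17} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Orlicz function spaces and factorization}, Positivity 21 (2017), 1563--1573.
\bibitem[LT21]{LT21} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Musielak--Orlicz spaces and factorization}, Rev. Mat. Complut. 34 (2021), 489--509; arXiv:1812.05887.
\bibitem[Lo69]{Lo69} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. 10 (1969), 419--431.
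\bibitem[Ma89]{Ma89} L. Maligranda, \emph{Orlicz Spaces and Interpolation}, Seminars in Mathematics 5, University of Campinas, 1989.
\bibitem[MN10]{MN10} L. Maligranda and E. Nakai, \emph{Pointwise multipliers of Orlicz spaces}, Arch. Math. 95 (2010), 251--256.
\bibitem[MP89]{MP89} L. Maligranda and L. E. Persson, \emph{Generalized duality of some Banach function spaces}, Indag. Math. 51 (1989), 323--338.
\bibitem[Mu83]{Mu83} J. Musielak, \emph{Orlicz Spaces and Modular Spaces}, Lecture Notes in Math. 1034, Springer, 1983.
\bibitem[ON65]{ON65} R. O'Neil, \emph{Fractional integration in Orlicz spaces. I}, Trans. Amer. Math. Soc. 115 (1965), 300--328.
\bibitem[Za67]{Za67} A. C. Zaanen, \emph{Integration}, North-Holland, 1967.
\end{thebibliography}
\end{document}
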